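\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Distance covariance in polyhedral spaces]
{On distance covariance in polyhedral and stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\bbR{\mathbb R}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\cS{\mathcal S}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\bX{\mathbf X}
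\newcommand\bY{\mathbf Y}
\newcommand\ga{\alpha}
\newcommand\gs{\sigma}
\newcommand\gf{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\DC{\operatorname{dcov}}

\begin{document}

\begin{abstract}
We find all finite Euclidean polyhedral spaces, of any dimension, on which
distance covariance with the geodesic distance characterizes independence.
They are the spaces obtained by one-point unions from convex polytopes and
nonpositively curved discs. If circles are allowed as well, we obtain exactly
the polyhedral spaces of negative type, and all of these embed isometrically
in $L^1$.

In dimension at least three, and with connected links, no power $d^\ga$ of
the distance works unless the space is a convex polytope. No power works on
the space of phylogenetic trees with six or more leaves, or on the space of
unlabelled networks with four or more nodes. In dimension two there are
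intermediate cases: on the open book with $k\ge3$ pages, $\ga$-distance
covariance characterizes independence if and only if
$\ga\le\frac2\pi\arcsin\frac1{k-1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Sz\'ekely, Rizzo and Bakirov \cite{SRB} attach to a pair of random vectors a
number, their \emph{distance covariance}, which is computed from interpoint
distances and vanishes precisely under independence. Lyons \cite{Lyons}
carried the construction over to separable metric spaces, and Janson
\cite{Janson} developed the version with an exponent $\ga>0$ under minimal
moment conditions. For bounded random variables $\bX$ and $\bY$, all the
definitions in \cite{Janson} amount to
\begin{align}\label{dcov}
\DC_\ga(\bX,\bY)=\iint d(x,x')^\ga\, d(y,y')^\ga\dd\theta(x,y)\dd\theta(x',y'),
\end{align}
where $\theta:=\cL(\bX,\bY)-\cL(\bX)\times\cL(\bY)$. For $\ga\le2$ this extends
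to variables with finite moments of order $\ga$ \cite{Janson}.

We say that $\DC_\ga$ \emph{characterizes independence on} a metric space $\cX$
if $\DC_\ga(\bX,\bY)=0$ implies independence whenever $\bX\in\cX$ and
$\bY\in\bbR$ satisfy the moment condition. This is the property that makes
distance covariance useful for testing, and our subject is the question of
which spaces have it.

For signed measures $\gs$ and $\tau$ on $\cX$ of total mass 0, write
\begin{align}\label{energy}
\cE_\ga(\gs,\tau):=-\iint d(x,y)^\ga\dd\gs(x)\dd\tau(y),
\qquad \cE_\ga(\gs):=\cE_\ga(\gs,\gs).
\end{align}

\begin{definition}\label{Dneg}
$\cX$ has \emph{$\ga$-negative type} if $\cE_\ga(\gs)\ge0$ for all finitely
supported $\gs$ of total mass 0. The type is \emph{strict} if $\cE_\ga(\gs)>0$
for all such $\gs\neq0$. It is \emph{strong} if $\cE_\ga(\gs)>0$ for all
$\gs\neq0$ of total mass 0 with a finite moment of order $\ga$. We omit $\ga$
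when $\ga=1$.
\end{definition}

Lyons \cite{Lyons} proved that $\DC_1$ characterizes independence on $\cX$ if
and only if $\cX$ has strong negative type; $\bY$ may then take values in any
other such space. The criterion is not easy to check. It is known to hold for
Hilbert spaces \cite{Lyons}, also for every $\ga<2$ (see \cite{Janson}), for
real hyperbolic spaces \cite{LyonsH}, and for open hemispheres \cite{LyonsS}.
There are also obstructions for smooth manifolds. A compact Riemannian manifold
of strict negative type is simply connected \cite{HKM,DW}, and cylinders have
$\ga$-negative type for no $\ga>0$ \cite{Venet}; see further \cite{FLH,Zhou}.

Many sample spaces in the statistics of non-Euclidean data are not manifolds.
The space of phylogenetic trees \cite{BHV}, open books \cite{Hotz}, spaces of
unlabelled networks \cite{Kolaczyk}, triangulated surfaces and domains with
obstacles all consist of flat pieces glued along faces. We therefore consider
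the following class.

\begin{definition}\label{Dpoly}
A \emph{polyhedral space} is a finite connected simplicial complex, with more
than one point, whose simplices carry Euclidean metrics that agree on common
faces. The distance between two points is the length of a shortest path.

An \emph{NPC disc} (nonpositively curved disc) is a polyhedral space that is
homeomorphic to a closed two-dimensional disc and has total angle at least
$2\pi$ at every interior vertex.
\end{definition}

Every simple polygon in the plane, convex or not, is an NPC disc for its
intrinsic distance. The \emph{one-point union} of two spaces is formed by
identifying one point of each. We say that a space is \emph{assembled from}
certain pieces if it is obtained from them by finitely many one-point unions.

The closest earlier results are the following. Campbell, Hendrey, Lund and
Tompkins \cite{CHLT} settled dimension one: a metric graph has negative type if
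and only if it contains no theta graph, and it then embeds in $L^1$. Chalopin,
Chepoi and Naves \cite{CCN} used a Crofton formula to embed nonpositively
curved planes isometrically in $L^1$. We know of no classification in dimension
two or higher.

Our main result (Theorem~\ref{Tmain}) is such a classification in all
dimensions. \emph{Distance covariance characterizes independence on a
polyhedral space if and only if the space is assembled from convex polytopes
and NPC discs.} Moreover, a polyhedral space has negative type if and only if
it embeds isometrically in $L^1$, and this happens if and only if it is
assembled from convex polytopes, NPC discs and circles.

When $\ga=1$ fails, the natural remedy is a smaller exponent. The first part of
the paper (Sections~\ref{Sprod}--\ref{S3}) shows that this remedy is usually
unavailable. We prove, for an arbitrary metric space $\cY$, that $\cY\times\bbR$
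has negative type only if $\cY$ is a subset of a Hilbert space, and that the same
conclusion follows if $\cY\times\bbR^2$ has $\ga$-negative type for a single
$\ga>0$ (Theorem~\ref{Tprod}). A stratified space looks like such a product
near each stratum, so this excludes most singularities. The remaining ones are
treated by comparing the smoothness of $d^\ga$ on and off the diagonal. In
dimension at least three, with connected links, only convex polytopes survive,
whatever the exponent (Theorem~\ref{T3}).

The second part (Sections~\ref{Sdisc}--\ref{Smain}) treats $\ga=1$. We show
that NPC discs have strong negative type, and complete the classification.

The third part (Sections~\ref{Sbook}--\ref{Sex}) contains examples. We find the
exact range of exponents for open books (Theorem~\ref{Tbook}); for three pages
it is $\ga\le1/3$. We also show that no exponent works for trees with at least
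six leaves, for networks with at least four nodes, or for covariance matrices
with the Bures--Wasserstein distance.

\begin{remark}
By Schoenberg's theorem \cite{Schoenberg}, $\ga$-negative type means that the
kernels $e^{-td^\ga}$, $t>0$, are positive definite. It also means that there
is a Gaussian field whose increments have variance $d^\ga$. Strong
$\ga$-negative type means that the energy distance $\cE_\ga(\mu-\nu)^{1/2}$ is
a metric. Our results thus apply to geodesic kernels, L\'evy's Brownian fields
and two-sample tests as well.
\end{remark}

\begin{remark}
The classification is complete for $\ga=1$. For $\ga<1$ it is not: we leave
open the spaces with parts of dimension at most two or with disconnected links,
including the tree space with five leaves. For curved simplices we obtain
necessary conditions only, see Remark~\ref{Rcurved}.
\end{remark}

\section{Some notation and standard facts}\label{Snot}

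Products of metric spaces carry the metric $(d_1^2+d_2^2)^{1/2}$. A metric
space is \emph{Hilbertian} if it embeds isometrically in a Hilbert space, and
\emph{Euclidean convex} if it is isometric to a convex subset of some $\bbR^n$.
We write $t_-:=\max\{-t,0\}$. The letters $C$ and $c$ denote positive constants
that may change from line to line.

The property of having $\ga$-negative type concerns finite subsets. It is
therefore preserved by taking subsets, by rescaling the metric, by completion,
and by limits in $\ga$. By \cite{Schoenberg}, it implies $\ga'$-negative type
for $0<\ga'<\ga$, and a space has 2-negative type if and only if it is
Hilbertian. If $\cX$ has $\ga$-negative type, then approximation gives
$\cE_\ga(\gs)\ge0$ for all compactly supported $\gs$ of total mass 0, and hence
\begin{align}\label{CS}
\cE_\ga(\gs,\tau)^2\le\cE_\ga(\gs)\,\cE_\ga(\tau).
\end{align}

We use Lyons's criterion in the following form.

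\begin{lemma}[\cite{Lyons}]\label{LLyons}
Let $\cX$ be a separable metric space.
\begin{enumerate}
\item If $\ga\le1$ and $\cX$ has strong $\ga$-negative type, then $\DC_\ga$
characterizes independence on $\cX$.
\item If $\ga>0$ and $\cX$ does not have strict $\ga$-negative type, then
$\DC_\ga(\bX,\bY)=0$ for some dependent $\bX\in\cX$ and $\bY\in\{0,1\}$ taking
finitely many values. If $\cX$ does not have $\ga$-negative type, then
$\DC_\ga$ also takes negative values.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the main result of \cite[Section 3]{Lyons}, applied to the metrics
$d^\ga$.

For (ii), let $\bY$ be uniform on $\{0,1\}$ and let $\bX$ have law $\mu_i$ given
$\bY=i$. Then \eqref{dcov} gives $\DC_\ga(\bX,\bY)=\frac18\cE_\ga(\mu_1-\mu_0)$.
It remains to note that $\cE_\ga(\delta_x-\delta_y)>0$ for $x\ne y$. Thus, if
$\cE_\ga$ takes a negative value, it also vanishes at some $\gs\ne0$.
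\end{proof}

We refer to \cite[Chapter I.7]{BH} for the following facts. A \emph{polyhedral
cone} is the cone over a finite piecewise spherical complex $L$, its
\emph{link}, with the metric
\begin{align}\label{cone}
d\bigl((r,u),(s,v)\bigr)^2=r^2+s^2-2rs\cos\min\{d_L(u,v),\pi\}.
\end{align}
Here $d_L=\infty$ between different components of $L$. Polyhedral spaces and
cones are geodesic spaces, and their shortest paths are finite broken lines. A
small ball about a point $x$ is isometric to a ball about the apex of a
polyhedral cone, the \emph{tangent cone} $T_x$. If $x$ lies in the relative
interior of a $k$-dimensional face $F$, then
\begin{align}\label{split}
T_x=\bbR^k\times N_F,
\end{align}
where the \emph{normal cone} $N_F$ is the cone over the link of $F$. By scaling,
$\ga$-negative type passes from a space to all its tangent cones.

We say that the space is \emph{locally convex at} $x$ if $T_x$ is Euclidean
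convex. The local dimension is then constant near $x$. Note that a Hilbertian
polyhedral cone is Euclidean convex. Indeed, its image in a Hilbert space is
convex because the cone is geodesic, and is finite-dimensional because an
isometry is affine on each of the finitely many cells.

\section{Products with a line}\label{Sprod}

Integrating a radial kernel over one coordinate makes it smoother; in Euclidean
spaces this is Matheron's \emph{mont\'ee} \cite{Matheron}. We apply the same
operation to general products, where it raises the exponent by 1.

\begin{theorem}\label{Tprod}
Let $\cY$ be any metric space.
\begin{enumerate}
\item If\/ $0<\ga<1$ and $\cY\times\bbR$ has $\ga$-negative type, then $\cY$ has
$(\ga+1)$-negative type.
\item $\cY\times\bbR$ has negative type if and only if\/ $\cY$ is Hilbertian.
\item $\cY\times\bbR^2$ has $\ga$-negative type for some $\ga>0$ if and only
if\/ $\cY$ is Hilbertian.
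\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $\gs=\sum_ia_i\delta_{y_i}$ with $\sum_i a_i=0$, write
$d_{ij}:=d(y_i,y_j)$, and let $\lambda_T$ be Lebesgue measure on $[0,T]$. Then
\begin{align*}
0\le\frac1T\cE_\ga(\gs\times\lambda_T)
=-\sum_{i,j}a_ia_j\int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)
\bigl((d_{ij}^2+t^2)^{\ga/2}-|t|^\ga\bigr)\dd t,
\end{align*}
where the term $|t|^\ga$ could be inserted because $\sum_ia_i=0$. As
$T\to\infty$, the integral increases to $c_\ga d_{ij}^{\ga+1}$, with
\begin{align*}
c_\ga:=\int_{-\infty}^\infty\bigl((1+t^2)^{\ga/2}-|t|^\ga\bigr)\dd t.
\end{align*}
Since $0<\ga<1$, we have $0<c_\ga<\infty$. Thus $\cE_{\ga+1}(\gs)\ge0$.

(ii): If $\cY\times\bbR$ has negative type, then (i) applies to every $\ga<1$.
Letting $\ga\to1$, we find that $\cY$ has 2-negative type, so it is Hilbertian.
The converse holds because Hilbert spaces have negative type.

(iii): We may assume $\ga<1$. By (i), $\cY\times\bbR$ has $(\ga+1)$-negative
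type, and therefore negative type. Now use (ii). The converse is again clear.
\end{proof}

Combining this with \eqref{split}, we obtain the following.

\begin{corollary}\label{Cfaces}
Let $\cX$ be a polyhedral space or cone.
\begin{enumerate}
\item If $\cX$ has negative type, then it is locally convex at every point that
is not a vertex.
\item If $\cX$ has $\ga$-negative type for some $\ga>0$, then it is locally
convex in the relative interior of every face of dimension at least $2$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{Rcurved}
Negative type passes to limits of rescaled copies of a space, so
Theorem~\ref{Tprod} applies whenever such a limit contains a product. For
example, suppose that the simplices of a complex carry compatible smooth
Riemannian metrics. Freezing the coefficients at $x$ changes distances near $x$
by a factor $1+o(1)$. The limit at $x$ is therefore a polyhedral cone, and all
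our conclusions about tangent cones remain valid.
\end{remark}

\section{Conical singularities}\label{Scone}

Vertices and edges need another argument. We insert in \eqref{CS} measures
that oscillate across a thin layer. Their energy is very small, so the distance
function cannot be too singular along the layer.

\begin{lemma}\label{Llayer}
Let $0<\ga<2$ and $n\ge2$. Let $U\subset\cX$ be isometric to an open subset of
$\bbR^n$, and let $(u,t)\in\bbR^{n-1}\times\bbR$ be smooth coordinates on $U$.
Let $\chi\in C_c^\infty(\bbR^{n-1})$ with
$\operatorname{supp}\chi\times\{0\}\subset U$, and let $\gf:=\psi^{(N)}$, where
$\psi\in C_c^\infty(\bbR)$ and $N:=n+2$. Define
\begin{align}\label{layer}
\dd\gs_\eps:=\chi(u)\,\eps^{-1}\gf(t/\eps)\dd u\dd t.
\end{align}
Then $\cE_\ga(\gs_\eps)=O(\eps^{n+\ga-1})$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $s:=(n+\ga)/2$. The formula
$|x|^\ga=c\int(1-\cos\xi\cdot x)|\xi|^{-2s}\dd\xi$ gives, for $\gs$ of total
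mass 0 supported in a fixed compact subset of $U$,
\begin{align*}
\cE_\ga(\gs)=c\int_{\bbR^n}|\widehat\gs(\xi)|^2|\xi|^{-2s}\dd\xi
\le C\|\gs\|_{H^{-s}}^2 .
\end{align*}
For $|\xi|\le1$ we used $|\widehat\gs(\xi)|\le C|\xi|\,\|\gs\|_{H^{-s}}$, which
follows by testing $\gs$ against $e^{-\ii\xi\cdot x}-1$ times a cutoff function.

On compact sets, a smooth change of coordinates changes the Sobolev norm by at
most a constant factor. In the coordinates $(u,t)$,
\begin{align*}
\|\gs_\eps\|_{H^{-s}}^2
\le C\|\chi\|_{L^2}^2\int_\bbR|\widehat\gf(\eps\eta)|^2|\eta|^{-2s}\dd\eta
=C\eps^{2s-1}.
\end{align*}
The last integral converges because $\widehat\gf(\eta)=O(|\eta|^N)$ at 0.
\end{proof}

\begin{lemma}\label{Lkink}
Suppose that $U\subset\cX$ is isometric to a ball in $\bbR^n$, $n\ge3$, whose
centre is equidistant from two different points $a,b\in\bbR^n$. Suppose also
that some $y\in\cX$ satisfies
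\begin{align*}
d(x,y)=\min\{|x-a|,|x-b|\},\qquad x\in U.
\end{align*}
Then $\cX$ has $\ga$-negative type for no $\ga>0$.
\end{lemma}

\begin{proof}
Suppose that $\cX$ has $\ga$-negative type, where we may assume $\ga<2$. Take
Cartesian coordinates $(u,t)$ in which $a,b=(0,\pm h)$, $h>0$. Near the centre of $U$,
\begin{align*}
d(x,y)^\ga=\bigl(|u|^2+(h-|t|)^2\bigr)^{\ga/2}=f_0(u)-f_1(u)|t|+O(t^2),
\end{align*}
with $f_1>0$. In \eqref{layer}, choose $\chi\ge0$ non-zero with small support,
and choose $\psi$ with $\int|t|\gf(t)\dd t=2\psi^{(N-2)}(0)>0$. Fix $y'\in U$
outside the hyperplane $t=0$.

The function $d(\cdot,y')^\ga$ is smooth near that hyperplane, and
$\int\gf=\int t\gf=0$. Consequently,
\begin{align*}
\cE_\ga(\gs_\eps,\delta_y-\delta_{y'})=c\eps+O(\eps^2).
\end{align*}
By \eqref{CS} and Lemma~\ref{Llayer}, $\eps^2=O(\eps^{n+\ga-1})$. This is false
for $n\ge3$.
\end{proof}

In two dimensions we need a layer in each argument of \eqref{CS}.

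\begin{lemma}\label{Lplanar}
Let $\cZ$ be the cone over a circle or an arc of length $\ell$.
\begin{enumerate}
\item For a circle with $\ell<2\pi$, $\cZ$ has $\ga$-negative type for no $\ga>0$.
\item For a circle with $\ell>2\pi$, or an arc with $\ell>\pi$, $\cZ$ has
$\ga$-negative type for no $\ga>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cZ$ has $\ga$-negative type with $\ga<2$. Use polar coordinates
$(r,\vartheta)$. Put $\vartheta_0:=\ell/2$ and $k:=1$ in case (i), and
$\vartheta_0:=\pi$ and $k:=2$ in case (ii). For an arc, choose the angular
coordinate so that $0$ and $\pi$ are interior points.

Fix a non-zero $\chi\ge0$ in $C_c^\infty(0,\infty)$ and define
\begin{align*}
H(\vartheta):=\iint\chi(r)\chi(s)
\bigl(r^2+s^2-2rs\cos\vartheta\bigr)^{\ga/2}\dd r\dd s.
\end{align*}
This function is smooth on $(0,2\pi)$, with $H'>0$ on $(0,\pi)$, $H'(\pi)=0$
and $H''(\pi)<0$.

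For small $u$ and $v$, consider the rays with angular coordinates $u$ and
$\vartheta_0+v$, and put $t:=v-u$. The angle in \eqref{cone} is $\ell/2-|t|$ in
case (i), and $\pi-t_-$ in case (ii). In both cases, the value of $H$ at this
angle is
\begin{align}\label{expand}
a_0+a_1t-c\,t_-^k+O(|t|^{k+1})
\end{align}
for some constants $a_0$, $a_1$ and $c>0$.

Let $\gs_\eps$ and $\tau_\eps$ be the layers \eqref{layer}, in polar
coordinates, about the rays $\vartheta=0$ and $\vartheta=\vartheta_0$. Both have
radial profile $\chi$, and their angular profiles are $\gf_1=\psi_1^{(N)}$ and
$\gf_2=\psi_2^{(N)}$. By \eqref{expand},
\begin{align*}
\cE_\ga(\gs_\eps,\tau_\eps)
=c\,\eps^k\iint(v-u)_-^k\,\gf_1(u)\gf_2(v)\dd u\dd v+O(\eps^{k+1}).
\end{align*}
Integration by parts shows that the double integral equals
$\pm k!\int\psi_1^{(2N-k-1)}\psi_2$. It is non-zero if we take $\psi_1\ne0$ and
$\psi_2:=\psi_1^{(2N-k-1)}$.

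Thin sectors of $\cZ$ are isometric to planar sectors. Hence \eqref{CS} and
Lemma~\ref{Llayer} yield $\eps^{2k}=O(\eps^{2+2\ga})$, that is, $\ga\le k-1$.
\end{proof}

\section{Dimension three and higher}\label{S3}

\begin{lemma}\label{Lglobal}
Let $\cZ$ have dimension $n\ge3$ and be either
\begin{enumerate}
\item a polyhedral space that is locally convex at every point, or
\item a polyhedral cone with connected link that is locally convex at every
point except possibly the apex.
\end{enumerate}
If $\cZ$ has $\ga$-negative type for some $\ga>0$, then $\cZ$ is Euclidean convex.
\end{lemma}

\begin{proof}
We first show that $\cZ=K/\Gamma$, where $K\subset\bbR^n$ is closed and convex
with non-empty interior, and $\Gamma$ is a group of isometries of $K$ that acts
properly discontinuously. The action is free, except at the apex in case (ii).

In case (i), $\cZ$ is covered by charts onto convex subsets of $\bbR^n$ with
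non-empty interior. Two charts at a point differ by a unique isometry of
$\bbR^n$. Continuation along paths therefore gives a local isometry from the
universal cover of $\cZ$ into $\bbR^n$. It takes shortest paths to straight
segments, since it does so locally. Hence it preserves distances, and its image
$K$ is convex and closed. Let $\Gamma$ be the group of deck transformations.

In case (ii), the tangent cone of $\cZ$ at a point $(1,v)$ is the product of
$\bbR$ and the tangent cone of the link $L$ at $v$. Thus $L$ is locally
isometric to convex subsets of the unit sphere $S^{n-1}$. Its universal cover
$\widetilde L$ is then a complete length space of curvature at least 1 and
dimension at least 2, so it has diameter at most $\pi$
\cite[Theorem 10.4.1]{BBI}. As before, there is a local isometry
$\widetilde L\to S^{n-1}$. It takes shortest paths to arcs of great circles of
length at most $\pi$, and so preserves distances. The cone over $\widetilde L$
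therefore embeds isometrically in $\bbR^n$, and its image $K$ is convex. Let
$\Gamma$ be the group of deck transformations of $\widetilde L$.

Suppose that $\Gamma$ is non-trivial. Let $a$ be an interior point of $K$, not
the apex, and let $b\ne a$ be a point of the orbit $\Gamma a$ nearest to $a$.
The midpoint of $a$ and $b$ is an interior point of $K$, and it is strictly
closer to $a$ and $b$ than to the rest of the orbit. The same holds for nearby
points of the bisecting hyperplane; choose one of these, $x_0$, that is not the
apex. A small ball about $x_0$ projects isometrically to $\cZ$, and on this
ball the distance to the image of $a$ is $\min\{|x-a|,|x-b|\}$. This
contradicts Lemma~\ref{Lkink}. Hence $\cZ=K$.
\end{proof}

\begin{theorem}\label{T3}
Let $\cX$ be a polyhedral space in which all maximal simplices have dimension
at least $3$ and all vertices and edges have connected links. If $\cX$ has
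$\ga$-negative type for some $\ga>0$, then $\cX$ is isometric to a convex
polytope.

Consequently, $\DC_\ga$ characterizes independence on $\cX$ for every
$\ga\in(0,2)$ if $\cX$ is a convex polytope, and for no $\ga>0$ otherwise.
\end{theorem}

\begin{proof}
We may assume $\ga<1$. By Corollary~\ref{Cfaces}(ii), $\cX$ is locally convex
outside its edges and vertices.

Let $F$ be an edge. The cone $N_F$ has connected link and dimension at least 2.
It is locally convex away from the apex, because its other points correspond to
faces of $\cX$ of dimension at least 2. If $N_F$ has dimension at least 3, it
is Euclidean convex by Lemma~\ref{Lglobal}(ii). If it has dimension 2, its link
is a connected graph with degrees at most 2, and thus a circle or an arc. By
Theorem~\ref{Tprod}(i), $N_F$ has $(1+\ga)$-negative type. Lemma~\ref{Lplanar}
then shows that the link is a circle of length $2\pi$ or an arc of length at
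most $\pi$. Again $N_F$ is Euclidean convex.

Thus $\cX$ is locally convex outside its vertices. Lemma~\ref{Lglobal}(ii),
applied to the tangent cones, shows that it is locally convex at the vertices
too. By Lemma~\ref{Lglobal}(i), $\cX$ is Euclidean convex. Being a finite union
of simplices, it is a polytope.

The last statement follows from \cite{SRB} and Lemma~\ref{LLyons}(ii).
\end{proof}

The hypotheses hold for every compact connected piecewise linear manifold of
dimension at least 3, with or without boundary. Some condition on the links is
needed, since two cubes joined at a vertex have strong negative type by
Theorem~\ref{Tmain} below.

\section{Discs}\label{Sdisc}

We now turn to positive results. The $L^1$ embedding in the next theorem is the
Crofton construction, as in \cite{CCN}. To prove strong negative type, we adapt
Strichartz's local uniqueness argument for the Radon transform
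\cite{Strichartz}.

\begin{theorem}\label{Tdisc}
An NPC disc $P$ embeds isometrically in $L^1$ and has strong negative type.
\end{theorem}

\begin{proof}
$P$ is a CAT(0) space. In particular, geodesics are unique, local geodesics are
shortest paths, and balls are convex \cite[Chapters II.1 and II.5]{BH}.

\smallskip\noindent\emph{Step 1: Chords.}
Prolong a straight segment in the interior of $P$ in both directions until it
reaches a vertex or the boundary. This happens after a finite length, since the
result is a shortest path. Call it a \emph{chord} if neither end is a vertex. A
chord $L$ divides $P\setminus L$ into two \emph{sides}.

Near each point of $L$, the space is a Euclidean disc or half-disc. Consider a
geodesic whose endpoints are not on $L$. It meets $L$ in a connected set, by
uniqueness of geodesics. It cannot run along $L$, for it would then follow $L$
to the boundary and could not be prolonged. Hence it meets $L$ in at most one
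point, and changes side there. In particular, both sides are convex.

The usual measure $\dd p\dd\vartheta$ on lines in the plane is invariant under
isometries. By unfolding triangles, it defines a measure $\Lambda$ on chords.
The prolonged segments that hit a vertex form a null set, since there are only
countably many unfoldings. The lines crossing a segment of length $l$ have
measure $2l$. Summing over the straight pieces of the geodesic from $x$ to $y$,
we obtain
\begin{align}\label{crofton}
d(x,y)=\frac12\int\bigl|\mathbf 1_{H_L}(x)-\mathbf 1_{H_L}(y)\bigr|\dd\Lambda(L),
\end{align}
where $H_L$ is the side of $L$ that contains a fixed vertex. This is an
isometric embedding in $L^1$. For $\gs$ of total mass 0, it gives
\begin{align*}
\cE_1(\gs)=\int\gs(H_L)^2\dd\Lambda(L).
\end{align*}

Suppose from now on that $\cE_1(\gs)=0$ and $\gs\ne0$. By Fubini's theorem,
$|\gs|(L)=0$ for almost every $L$. Hence both sides of almost every chord have
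$\gs$-measure 0.

\smallskip\noindent\emph{Step 2: An exposed point.}
Fix $o\in P$, and let $p$ be a point of $\operatorname{supp}\gs$ farthest from
$o$. Put $R:=d(o,p)$, which is positive because the support has at least two
points. Let $B$ be the closed ball with centre $o$ and radius $R$. Choose
$\rho<\min\{R,1\}$ so that the closed $\rho$-ball about $p$ is a ball in $T_p$.

The link at $p$ is an arc, or a circle of length at least $2\pi$. Let $S$ be the
part of the $\rho$-ball that makes an angle at most $\pi/2$ with the direction
to $o$. Then $S$ is isometric to a convex circular sector. Place it in the
half-plane $\{(x,y):y\ge0\}$, with $p$ at the origin and the direction to $o$
along the $y$-axis.

Let $q\in B$ be at distance $r\le\rho$ from $p$, and at angle $\vartheta$ from the
direction to $o$. The CAT(0) inequality gives
$R^2\ge d(o,q)^2\ge R^2+r^2-2Rr\cos\vartheta$. Thus $q\in S$, and its coordinates
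satisfy
\begin{align}\label{parab}
x^2+y^2\le2Ry.
\end{align}
We may therefore choose $\delta>0$ so that, for $|a|,|b|<\delta$, all points of
$B\cap S$ with $y\le ax+b$ have $r<\rho/2$. Define the cap
\begin{align*}
D_{a,b}:=\{(x,y)\in B\cap S:y<ax+b\}.
\end{align*}
We claim that
\begin{align}\label{cap}
\gs(D_{a,b})=0\qquad\text{for almost all }(a,b)\in(-\delta,\delta)^2.
\end{align}

We may assume that $D:=D_{a,b}$ is non-empty. Let $I$ be the intersection of
$S$ with the line $y=ax+b$. The set $D$ is open in $B$, and its boundary in $B$
lies in $I$. Since $B$ is connected and $o\notin D$, the set $I\cap B$ is
non-empty. After discarding a null set of $(a,b)$, we may assume that $b\ne0$
and that $I$ is a segment of a chord $L$ whose sides have $\gs$-measure 0.

An endpoint of $I$ either has $r=\rho$, or has $y=0$, or lies on $\partial P$.
In the first two cases it is outside $B$, by the choice of $\delta$ and by
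\eqref{parab}. In the third case it is an endpoint of $L$. Since $L\cap B$ is
connected, it follows that $L\cap B\subset I$.

Hence $D$ is an open and closed subset of $B\setminus L$, and $o$ lies in
$B\setminus L$ but not in $D$. The set $B\setminus L$ is the union of two convex
sets, its intersections with the sides of $L$. So $D$ is one of them. As $\gs$
is supported in $B$, \eqref{cap} follows.

\smallskip\noindent\emph{Step 3: Moments.}
Let $\gs_0$ be the restriction of $\gs$ to $S$, regarded as a measure in the
plane. For $|a|<\delta$ we have $y-ax>-\delta$ on $S$. Let $g$ be a smooth
function that vanishes on a neighbourhood of $[\delta,\infty)$. By \eqref{cap},
\begin{align*}
\int g(y-ax)\dd\gs_0=-\int_{-\delta}^\delta g'(b)\,\gs(D_{a,b})\dd b=0
\end{align*}
for almost all $|a|<\delta$, and by continuity for all of them. Differentiating
$j$ times at $a=0$ gives $\int x^jg^{(j)}(y)\dd\gs_0=0$.

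Every $h\in C_c^\infty(-\infty,\delta)$ equals $g^{(j)}$ for some such $g$. Thus
$\int x^jh(y)\dd\gs_0=0$ for all $j\ge0$ and all such $h$, and the Weierstrass
theorem shows that $\gs_0$ vanishes on $\{y<\delta\}$. This contradicts
$p\in\operatorname{supp}\gs$.
\end{proof}

\section{The classification for $\ga=1$}\label{Smain}

\begin{theorem}\label{Tmain}
Let $\cX$ be a polyhedral space. The following are equivalent:
\begin{enumerate}
\item $\cX$ has negative type.
\item $\cX$ embeds isometrically in $L^1$.
\item $\cX$ is assembled from convex polytopes, NPC discs and circles.
\end{enumerate}
Furthermore, the following are equivalent:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\DC_1$ characterizes independence on $\cX$.
\item $\cX$ has strong negative type.
\item $\cX$ has strict negative type.
\item $\cX$ is assembled from convex polytopes and NPC discs.
\end{enumerate}
\end{theorem}

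Segments count as convex polytopes, and circles carry the arc length metric. We
prove two lemmas first. The use of isometrically embedded circles goes back to
\cite{HKM}.

\begin{lemma}\label{Lcircle}
Let $\cX$ be a polyhedral space of negative type, and let $O\subset\cX$ be an
isometrically embedded circle. Then $O$ is a union of edges, and the closure of
each component of $\cX\setminus O$ meets $O$ in exactly one point.
\end{lemma}

\begin{proof}
For $p\in O$, let $p^*$ be the opposite point of $O$. For $w\in\cX$, let
$f_w(p):=d(w,p)$. If $p,q\in O$, then
$\gs:=\delta_p+\delta_{p^*}-\delta_q-\delta_{q^*}$ satisfies
$\int d(v,\cdot)\dd\gs=0$ for every $v\in O$. In particular, $\cE_1(\gs)=0$. By
\eqref{CS}, $\cE_1(\gs,\delta_w-\delta_p)=0$. This means that
\begin{align}\label{anti}
f_w(p)+f_w(p^*)\quad\text{does not depend on }p\in O.
\end{align}

We next observe that $f_w$ is not strictly concave, as a function of arc length,
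on any arc of $O$. We may assume that the arc is a segment in a simplex $F$.
Consider a chain of simplices $F_0,\dots,F_m=F$ with $w\in F_0$ and
$F_{i-1}\cap F_i\neq\emptyset$. For $p\in F$, minimize
$\sum_{i=0}^m|x_{i+1}-x_i|_{F_i}$ over $x_i\in F_{i-1}\cap F_i$, $1\le i\le m$,
with $x_0=w$ and $x_{m+1}=p$. The minimum is a continuous convex function of
$p$. There are countably many chains, and at each point $f_w$ agrees with one
of these functions. By Baire's theorem, $f_w$ is convex on some subarc.

Suppose that some $p\in O$ is not a vertex and belongs to a simplex of dimension
at least 2. By Corollary~\ref{Cfaces}(i), a neighbourhood of $p$ is Euclidean
convex, of dimension at least 2, and $O$ passes through it as a straight
segment. Take $w$ in this neighbourhood, off the line of the segment. Then $f_w$
is strictly convex near $p$. By \eqref{anti} it is strictly concave near $p^*$,
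a contradiction. Hence $O$ is a union of edges that are maximal simplices.

Now let $w\notin O$. A path from $w$ can enter an edge of $O$ only at an
endpoint. Thus $f_w$ is piecewise linear with slopes $\pm1$, and has local
minima only at vertices. By \eqref{anti}, it has local maxima only at points
opposite to vertices. Up to an additive constant, there are therefore only
finitely many possible functions $f_w$.

Since $f_w$ depends continuously on $w$, it is the same function, up to an
additive constant, throughout each component of $\cX\setminus O$. This extends
to the closure of the component. If $v\in O$ lies in that closure, then $v$ is
the unique minimum point of $f_v$. So there is only one such $v$.
\end{proof}

\begin{lemma}\label{Lsimply}
A simply connected polyhedral space $\cX$ of negative type is assembled from
convex polytopes and NPC discs.
\end{lemma}

\begin{proof}
Split each vertex into copies, one for each component of its link. Then $\cX$
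falls into connected complexes $P_1,\dots,P_m$, all of whose vertex links are
connected. Form a bipartite graph $G$ whose nodes are the $P_j$ and the
vertices of $\cX$, with an edge from $P_j$ to $v$ for each copy of $v$ in $P_j$.

By van Kampen's theorem, $\pi_1(\cX)$ is the free product of $\pi_1(G)$ and the
groups $\pi_1(P_j)$. Thus $G$ is a tree, and every $P_j$ is simply connected.
In particular, $\cX$ is assembled from the $P_j$. Each $P_j$ is then
isometrically embedded in $\cX$, and so has negative type.

By Corollary~\ref{Cfaces}(i), $P_j$ is locally convex outside its vertices.
Removing the vertices leaves it connected, so it has the same dimension $n$
everywhere.

If $n=1$, then $P_j$ is an edge.

If $n=2$, then $P_j$ is a compact simply connected surface, so it is a disc or a
sphere. By Lemma~\ref{Lplanar}(i), the total angle at each interior vertex is
at least $2\pi$. The Gauss--Bonnet theorem excludes the sphere, and $P_j$ is an
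NPC disc.

If $n\ge3$, then the normal cone of each edge is Euclidean convex of dimension
at least 2, so its link is connected. By Theorem~\ref{T3}, $P_j$ is a convex
polytope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
(i)$\implies$(iii): We use induction on the number of simplices. If $\cX$ is
simply connected, Lemma~\ref{Lsimply} applies. Otherwise there is a shortest
non-contractible loop $O$, because $\cX$ is compact and locally contractible.
It is an isometrically embedded circle: a shortcut would divide it into two
shorter loops, at least one of them non-contractible. By Lemma~\ref{Lcircle},
$\cX$ is assembled from $O$ and smaller polyhedral spaces. These are
isometrically embedded, and the induction hypothesis applies to them.

(iii)$\implies$(ii): Euclidean spaces and circles embed in $L^1$, by means of
half-spaces and half-circles. NPC discs do so by Theorem~\ref{Tdisc}. Let $\cX$
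be the one-point union of $\cX_1$ and $\cX_2$ at $v$, and let
$\pi_i:\cX\to\cX_i$ collapse the other part to $v$. Then
\begin{align}\label{wedge}
d(x,y)=d(\pi_1x,\pi_1y)+d(\pi_2x,\pi_2y),
\end{align}
so embeddability in $L^1$ is preserved by one-point unions.

(ii)$\implies$(i): The real line has negative type, and hence, by integration,
so has $L^1$.

(v)$\implies$(iv)$\implies$(vi): This is Lemma~\ref{LLyons}.

(vi)$\implies$(vii): We know that (iii) holds. No circle can occur, since two
pairs of opposite points on it would give $\gs\ne0$ with $\cE_1(\gs)=0$.

(vii)$\implies$(v): Convex polytopes have strong negative type
\cite{SRB,Lyons}, and so have NPC discs by Theorem~\ref{Tdisc}. Suppose that
$\cX_1$ and $\cX_2$ in \eqref{wedge} have strong negative type, and that
$\cE_1(\gs)=0$. Then the images of $\gs$ under $\pi_1$ and $\pi_2$ both vanish.
Thus $\gs$ is concentrated at $v$, and since its total mass is 0, $\gs=0$.
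\end{proof}

\section{Open books}\label{Sbook}

The \emph{spider} $\cS_k$ consists of $k\ge3$ half-lines, its legs, joined at
their origins. The product $\cS_k\times\bbR^m$ is the \emph{open book} with $k$
pages and an $m$-dimensional spine. Since $\cS_k$ is not Hilbertian,
Theorem~\ref{Tprod} excludes every exponent when $m\ge2$, and excludes $\ga=1$
when $m=1$. For $m=1$, small exponents do work.

\begin{theorem}\label{Tbook}
Let $k\ge3$ and
\begin{align*}
\ga_k:=\frac2\pi\arcsin\frac1{k-1}.
\end{align*}
The book $\cS_k\times\bbR$ has strong $\ga$-negative type if\/ $0<\ga\le\ga_k$,
and does not have $\ga$-negative type if $\ga>\ga_k$. Thus $\DC_\ga$
characterizes independence on it if and only if $\ga\le\ga_k$.
\end{theorem}

Note that $\ga_k\le\ga_3=1/3$. We begin with a kernel on the spider.

\begin{lemma}\label{Lspider}
Let $0<\ga\le\ga_k$, put $\eps:=\ga/2$, and define
\begin{align*}
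M(t):=\int_\bbR\frac{\cos(\eta t)}{(1+\eta^2)^{1+\eps}}\dd\eta.
\end{align*}
Then $\iint M(d(x,y))\dd\nu(x)\dd\nu(y)>0$ for every finite real measure
$\nu\neq0$ on $\cS_k$.
\end{lemma}

\begin{proof}
For a finite real measure $\mu$ on $[0,\infty)$, let
$F(p):=\int e^{-pt}\dd\mu(t)$. Define two quadratic forms by
\begin{align*}
A(\mu)&:=\iint M(s-t)\dd\mu(s)\dd\mu(t)
=\int_\bbR\frac{|F(\ii\eta)|^2}{(1+\eta^2)^{1+\eps}}\dd\eta,\\
B(\mu)&:=\iint M(s+t)\dd\mu(s)\dd\mu(t)
=\int_\bbR\frac{F(\ii\eta)^2}{(1+\eta^2)^{1+\eps}}\dd\eta.
\end{align*}
The difference $A-B$ is the corresponding integral of
$2(\operatorname{Im}F)^2$. It is therefore non-negative, and vanishes only if
$\mu$ is concentrated at 0.

Put $w:=(1-p)/(1+p)$ and $G(w):=F(p)(1+p)^{-\eps}$. This function is bounded and
analytic in the unit disc, so $G(w)=\sum_{n\ge0}a_n(-w)^n$ with real, square
summable $a_n$. If $p=\ii\eta$, then $w=e^{\ii\phi}$ with
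$\phi=-2\arctan\eta$. Changing variables gives
\begin{align*}
A(\mu)&=\frac12\int_{-\pi}^\pi|G(e^{\ii\phi})|^2\dd\phi=\pi\sum_{n\ge0}a_n^2,\\
B(\mu)&=\frac12\int_{-\pi}^\pi G(e^{\ii\phi})^2e^{-\ii\eps\phi}\dd\phi
=-\sin(\pi\eps)\lim_{N\to\infty}\sum_{m,n=0}^N\frac{a_ma_n}{m+n-\eps}.
\end{align*}
We have $\eps\le1/6$ and $(k-1)\sin(\pi\eps)\le1$. Hence Lemma~\ref{LHilbert} in
the appendix shows that
\begin{align}\label{AB}
A(\mu)+(k-1)B(\mu)>0\qquad\text{for }\mu\ne0.
\end{align}

Let $\nu_1,\dots,\nu_k$ be the parts of $\nu$ on the legs, with any atom at the
centre shared equally. Regard them as measures on $[0,\infty)$, and let
$\bar\nu$ be their mean. Points on different legs have distance $s+t$, so the
integral in the statement equals
\begin{align*}
\sum_{i=1}^k(A-B)(\nu_i)+B(k\bar\nu)
=\sum_{i=1}^k(A-B)(\nu_i-\bar\nu)+k\bigl(A+(k-1)B\bigr)(\bar\nu).
\end{align*}
This is non-negative. If it vanishes, then $\bar\nu=0$ by \eqref{AB}, and each
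$\nu_i$ is concentrated at 0. Since their atoms at 0 are equal, $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tbook}]
Let $\ga\le\ga_k$. Write points of the book as $(x,z)$ and $(x',z')$, and put
$\rho:=d(x,x')$. We have
\begin{align*}
\bigl(\rho^2+(z-z')^2\bigr)^{\ga/2}
=c\iint_{\bbR^2}\frac{1-\cos(\eta\rho)\cos(\zeta(z-z'))}
{(\eta^2+\zeta^2)^{1+\ga/2}}\dd\eta\dd\zeta.
\end{align*}
If $\gs$ has total mass 0 and a finite moment of order $\ga$, then Fubini's
theorem gives
\begin{align*}
\cE_\ga(\gs)=c\int_\bbR\Bigl(\iint M(|\zeta|\rho)\cos(\zeta(z-z'))
\dd\gs\dd\gs\Bigr)\frac{\dd\zeta}{|\zeta|^{1+\ga}}.
\end{align*}
Expand the cosine. The inner integral becomes the sum of two integrals as in
Lemma~\ref{Lspider}, after a dilation of the spider, for the projections to
$\cS_k$ of $\cos(\zeta z)\dd\gs$ and $\sin(\zeta z)\dd\gs$. Hence
$\cE_\ga(\gs)\ge0$. If equality holds, then for almost every $\zeta$ we have
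$\int f(x)e^{\ii\zeta z}\dd\gs=0$ for all bounded measurable $f$, and thus
$\gs=0$.

Conversely, suppose that the book has $\ga$-negative type. It suffices to
consider $\ga<1$. By Theorem~\ref{Tprod}(i), $\cS_k$ has $(1+\ga)$-negative
type. Put $\gamma:=1-\ga$ and $f(t):=t^{\gamma/2-1}\mathbf 1_{[1,T]}(t)$, and let
$\gs$ equal the Stieltjes measure $\dd f$ on each leg. Two integrations by parts
give
\begin{align*}
0\le\frac{\cE_{1+\ga}(\gs)}{k\ga(1+\ga)}
=\iint\bigl(|s-t|^{-\gamma}-(k-1)(s+t)^{-\gamma}\bigr)f(s)f(t)\dd s\dd t.
\end{align*}
Divide by $\log T$ and let $T\to\infty$. This yields $(k-1)I_+\le I_-$, where
$I_\pm:=\int_0^\infty|1\pm u|^{-\gamma}u^{\gamma/2-1}\dd u$. These are beta
integrals:
\begin{align*}
I_+=\frac{\Gamma(\gamma/2)^2}{\Gamma(\gamma)},\qquad
I_-=\frac{2\Gamma(\gamma/2)\Gamma(1-\gamma)}{\Gamma(1-\gamma/2)}.
\end{align*}
By the reflection formula, $I_+/I_-=\cos(\pi\gamma/2)=\sin(\pi\ga/2)$. Thus
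$\ga\le\ga_k$.

The final statement follows from Lemma~\ref{LLyons}.
\end{proof}

\begin{remark}\label{Rspider}
Theorems~\ref{Tbook} and~\ref{Tprod}(i), together with the last calculation, show
that $\cS_k$ itself has $\ga$-negative type if and only if $\ga\le1+\ga_k$.
Hence the exponent $\ga+1$ in Theorem~\ref{Tprod}(i) is best possible, and
$\bbR^2$ cannot be replaced by $\bbR$ in Theorem~\ref{Tprod}(iii).
\end{remark}

\section{Examples and open problems}\label{Sex}

When we say below that an exponent $\ga$ \emph{fails}, we mean that the space
does not have $\ga$-negative type. By Lemma~\ref{LLyons}, $\DC_\ga$ then takes
negative values, and also vanishes for some dependent pairs.

\begin{example}[Phylogenetic trees]\label{Etree}
The Billera--Holmes--Vogtmann space \cite{BHV} of unrooted trees with $m\ge4$
labelled leaves is a union of orthants of dimension $m-3$, whose coordinates are
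the lengths of the internal edges. A node of degree 4 can be resolved in three
ways. Hence the tangent cone at a tree with one such node, and all other
internal nodes of degree 3, is $\cS_3\times\bbR^{m-4}$.

For $m\ge6$, every $\ga>0$ fails, by Theorem~\ref{Tprod}(iii). For $m=5$, every
$\ga>1/3$ fails, by Theorem~\ref{Tbook}. For $m=4$, the space is $\cS_3$, and
exactly the exponents $\ga>4/3$ fail. If the lengths of the pendant edges are
included as further coordinates, then every $\ga>0$ fails for every $m\ge4$.
\end{example}

\begin{example}[Unlabelled networks]
Consider weighted graphs on $m\ge4$ nodes, with the Euclidean distance between
the vectors of edge weights minimized over all relabellings \cite{Kolaczyk}.
Take a graph with positive weights whose only non-trivial symmetry is the
transposition of two nodes. This transposition has an eigenspace of dimension
$m-2\ge2$ for the eigenvalue $-1$. The tangent cone therefore contains
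$\bbR^2/\{\pm1\}$, which is the cone over a circle of length $\pi$. By
Lemma~\ref{Lplanar}(i), every $\ga>0$ fails.
\end{example}

\begin{example}[Covariance matrices]
The Bures--Wasserstein distance between two $m\times m$ covariance matrices is
the quadratic Wasserstein distance between the corresponding centred normal
laws. The distance between $xx^{\mathsf T}$ and $yy^{\mathsf T}$ is
$\min\{|x-y|,|x+y|\}$. For $m\ge2$ the space thus contains $\bbR^2/\{\pm1\}$, and
every $\ga>0$ fails. The same is true for the dense subset of non-singular
matrices.
\end{example}

\begin{example}[Domains and surfaces]
Give a polygonal domain in the plane its intrinsic distance. By
Theorem~\ref{Tmain}, $\DC_1$ characterizes independence on it if and only if it
has no holes. For a polyhedral solid in $\bbR^3$ that is a manifold with
boundary, every $\ga>0$ fails unless the solid is convex, by Theorem~\ref{T3}.
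For a triangulated surface with total angle less than $2\pi$ at some interior
vertex, every $\ga>0$ fails by Lemma~\ref{Lplanar}(i). This includes every
polyhedral approximation of the round sphere, although the sphere itself has
negative type.
\end{example}

Theorem~\ref{Tbook} shows that in dimension two the range of exponents depends on
numerical data of the complex. We have not been able to answer the following.

\begin{problem}
Does the tree space with five leaves have $\ga$-negative type for some $\ga>0$?
If so, is the largest such exponent $1/3$?
\end{problem}

\begin{problem}
Which two-dimensional polyhedral spaces have $\ga$-negative type for some
$\ga>0$?
\end{problem}

\appendix

\section{A variant of Hilbert's inequality}

The spectrum of the matrices $\bigl(1/(m+n+\lambda)\bigr)_{m,n\ge0}$ was found by
Rosenblum \cite{Rosenblum}. We need only a one-sided bound for small negative
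$\lambda$, for which there is a short direct proof.

\begin{lemma}\label{LHilbert}
Let $0<\eps\le1/6$. There are numbers $\eta_n>0$ such that, for every finitely
supported real sequence $(a_n)_{n\ge0}$,
\begin{align*}
\sum_{m,n\ge0}\frac{a_ma_n}{m+n-\eps}\le\sum_{n\ge1}(\pi-\eta_n)a_n^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $s:=\sum_{n\ge1}a_n/(n-\eps)$. The terms that involve $a_0$ sum to
$-a_0^2/\eps+2a_0s\le\eps s^2$. It therefore suffices to bound
$\sum_{m,n\ge1}K_{mn}a_ma_n$, where
\begin{align*}
K_{mn}:=\frac1{m+n-\eps}+\frac{\eps}{(m-\eps)(n-\eps)}.
\end{align*}
Put $n':=n-\eps/2$ and $w_n:=(n')^{-1/2}$. The function $t^{-1/2}/(t+m')$ is
convex and has integral $\pi w_m$ over $(0,\infty)$. Its value at $n'$ is at most
its integral over $[n'-\frac12,n'+\frac12]$. Hence
\begin{align*}
\sum_{n\ge1}\frac{w_n}{m'+n'}
\le\pi w_m-\int_0^{1/4}\frac{t^{-1/2}}{t+m'}\dd t
\le\pi w_m-\frac4{5m}.
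\end{align*}
Since $n'\ge n-\eps\ge5n/6$, we also have
\begin{align*}
\sum_{n\ge1}\frac{\eps\,w_n}{(m-\eps)(n-\eps)}
\le\frac16\Bigl(\frac65\Bigr)^{5/2}\frac{\zeta(3/2)}m<\frac7{10m}.
\end{align*}
Thus $\sum_nK_{mn}w_n\le(\pi-\eta_m)w_m$, with $\eta_m:=1/(10mw_m)$. The result
follows from $2a_ma_n\le a_m^2w_n/w_m+a_n^2w_m/w_n$ and the symmetry of $K$.
\end{proof}

\end{document}
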